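\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Maximal inequalities for magnetic Schr\"odinger operators]{Maximal inequalities and Riesz transforms for magnetic Schr\"odinger operators:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\sum_jL_j^2+V$ be a Schr\"odinger operator on $\R^n$ with magnetic field $B$ and potential $V\ge0$. The maximal inequality $\|L_jL_ku\|_p\le C\|Hu\|_p$ trivially implies $\|(|B|+V)u\|_p\le C\|Hu\|_p$. We prove the converse for $p>3/2$, and for $p>4/3$ in the plane. No reverse H\"older, doubling or derivative bound is imposed on $B$ or $V$. The converse fails for $p<4/3$, so the planar threshold is sharp. The same condition gives the $L^r$ boundedness of the Riesz transforms for $1<r<\max(2p,p^*)$. In particular, all these estimates follow from one weighted inequality for the non-magnetic operator $-\Delta+V$.
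\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$. We study on $\R^n$ the operator
\[
H=H(\ba,V)=\sum_{j=1}^nL_j^2+V,\qquad L_j=\frac1i\frac{\partial}{\partial x_j}-a_j,
\]
with a real magnetic potential $\ba=(a_1,\dots,a_n)$ and an electric potential $V\ge0$. The magnetic field $B=(b_{jk})$, $b_{jk}=\partial_ka_j-\partial_ja_k$, appears in the commutators
\begin{equation}\label{comm}
L_jL_k-L_kL_j=-i\,b_{jk}.
\end{equation}
We write $Lu=(L_ju)_j$, $L^2u=(L_jL_ku)_{j,k}$, $H_0=H(\ba,0)$, $|B|=\sum_{j,k}|b_{jk}|$ and
\[
W=|B|+V .
\]
As a self-adjoint operator, $H$ is defined by the form
\[
\Q(u,v)=\int_{\R^n}Lu\cdot\overline{Lv}+Vu\bar v,\qquad u,v\in\V=\{u\in L^2;\ Lu,\,V^{1/2}u\in L^2\}.
\]
Since $\Q(u,u)=\|H^{1/2}u\|_2^2$, the Riesz transforms $LH^{-1/2}$ and $V^{1/2}H^{-1/2}$ are contractions on $L^2$. There are two basic problems in the $L^p$ theory of $H$. One is the boundedness of these transforms for other exponents. The other is the validity of the maximal inequality
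\begin{equation}\tag{$M_p$}
\|L^2u\|_p\le C\|Hu\|_p,\qquad u\in C_0^\infty(\R^n).
\end{equation}

For $1<p\le2$ the Riesz transforms are always bounded, by results of Sikora \cite{Sik} and Duong, Ouhabaz and Yan \cite{DOY}. Recent developments in this range are due to Ouhabaz \cite{Ou} and, for systems, to Addona, Leone, Lorenzi, Ouhabaz and Rhandi \cite{ALLOR}. Riesz transform bounds for $p>2$, and the maximal inequality, do require hypotheses.

Polynomial potentials were treated first, by Helffer and Nourrigat \cite{HN} and by Guibourg \cite{Gui}. When $\ba=0$, Shen \cite{Sh1} and then Auscher and Ben Ali \cite{AB} handled potentials in the reverse H\"older classes $RH_q$. With a magnetic field, Shen \cite{Sh2} proved $(M_p)$ when $W\in RH_{n/2}$ and both $V$ and $\nabla B$ are dominated by powers of his auxiliary function. Ben Ali \cite{Be1} obtained the Riesz transform bounds in that setting. In \cite{Be2} she proved both kinds of estimates when $V\in RH_q$ and, for all cubes $Q$,
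\begin{equation}\label{benali}
\sup_Q|B|\le\frac C{|Q|}\int_QV,\qquad \sup_Q|\nabla B|\le C\Big(\frac1{|Q|}\int_QV\Big)^{3/2}.
\end{equation}
For the related eigenvalue and decay estimates, Poggi \cite{Po} replaced the condition on $\nabla B$ by one on the direction of $B$.

These are all sufficient conditions. They provide a length scale on which the field is tame and can be removed by a gauge transform. Our purpose is to find what is really responsible for $(M_p)$, for operators that need not have such a scale. By \eqref{comm} and $Vu=Hu-H_0u$, the maximal inequality implies the inequality of order zero
\begin{equation}\tag{$Z_p$}
\|Wu\|_p\le Z\|Hu\|_p,\qquad u\in C_0^\infty(\R^n).
\end{equation}
We show that this is the only obstruction, unless $p$ is too close to $1$.

\textit{Notation.} We denote by $p'$ the conjugate exponent of $p$, and we put $p^*=np/(n-p)$ if $p<n$ and $p^*=\infty$ otherwise. The norm of an operator $T$ on $L^r$ is $\|T\|_r$. The ball of centre $x$ and radius $\ell$ is $D(x,\ell)$. We write $M$ for the Hardy--Littlewood maximal operator and $M_sf=(M|f|^s)^{1/s}$. Finally,
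\[
p_n=4/3\quad\text{if }n=2,\qquad p_n=3/2\quad\text{if }n\ge3 .
\]
Thus $p>p_n$ means exactly that $p'<\max(2p,p^*)$.

Here is our main result.

\begin{theo}\label{main}
Let $p_n<p<\infty$, $\ba\in C^1(\R^n)^n$ and $0\le V\in L^p_{loc}(\R^n)$, with $V$ locally bounded if $p\le3/2$. Then $(M_p)$ holds if and only if $(Z_p)$ holds. In that case $(M_s)$ holds for all $1<s\le p$, and for $u\in C_0^\infty(\R^n)$ and $\alpha>0$,
\[
\|W^{1/2}Lu\|_p\le C\|Hu\|_p,\qquad |\{|L^2u|>\alpha\}|\le\frac C\alpha\|Hu\|_1 .
\]
All the constants depend only on $n$, the exponents and $Z$.
\end{theo}

The local assumptions on $\ba$ and $V$ are qualitative and enter no constant. The restriction on $p$, on the other hand, reflects a real phenomenon.

\begin{theo}\label{counter}
Let $n\ge2$ and $1<p<4/3$. There is a smooth magnetic potential $\ba$ such that $H(\ba,1)$ satisfies $(Z_p)$ but not $(M_p)$.
\end{theo}

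The exponent $4/3$ comes from the Aharonov--Bohm effect. Near a thin solenoid carrying half a flux quantum, solutions vanish like the square root of the distance. For $p<4/3$ this is enough to hide the solenoid from $\|Wu\|_p$. We leave open the exponent $p=4/3$ in the plane, and the interval $4/3\le p\le3/2$ for $n\ge3$.

The condition $(Z_p)$ also governs the Riesz transforms above $2$.

\begin{theo}\label{riesz}
Under the assumptions of Theorem \ref{main}, suppose that $(Z_p)$ holds. Then $LH^{-1/2}$ is bounded on $L^r$ for $1<r<\max(2p,p^*)$, and $W^{1/2}H^{-1/2}$ is bounded on $L^r$ for $1<r<2p$. The norms depend only on $n,p,r$ and $Z$.
\end{theo}

Unlike $(M_p)$, the inequality $(Z_p)$ involves only $|u|$ on the left, so the diamagnetic inequality applies to it. This reduces the magnetic problem to a scalar one, in which $B$ is merely a weight.

\begin{cor}\label{scalar}
Let $p,\ba,V$ be as in Theorem \ref{main}, and suppose that
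\begin{equation}\label{scal}
\|(|B|+V)u\|_p\le C\|(-\Delta+V)u\|_p,\qquad u\in C_0^\infty(\R^n).
\end{equation}
Then all the conclusions of Theorems \ref{main} and \ref{riesz} hold for $H(\ba,V)$. In particular, if $|B|\le CV$, the maximal inequality $(M_p)$ for $-\Delta+V$ implies $(M_p)$ for $H(\ba,V)$, whatever $V$ is.
\end{cor}

\begin{rem}
(1) Inequality \eqref{scal} holds in each of the following cases.
\begin{itemize}
\item $V\in RH_p$ and $|B|\le CV$, by \cite{AB}. For $q\ge3/2$ we recover Theorems 1.2 and 1.5 of \cite{Be2}, with \eqref{benali} reduced to this pointwise bound.
\item $\omega\le V$ and $W\le C\omega$, where $\omega>0$, $|\nabla\omega|\le\gamma\omega^{3/2}$ and $(p-1)\gamma^2\le2$ (Lemma \ref{oka}). There is no limit on the growth of $\omega$.
\item $W\in L^{n/2,\infty}$ and $p<n/2$, by the Sobolev inequality in Lorentz spaces. No smallness is needed, and $V$ may vanish.
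\end{itemize}
Since $(-\Delta+V)^{-1}$ decreases when $V$ increases, finite sums of such pairs $(B,V)$ also satisfy \eqref{scal}.

(2) The field alone can produce $(Z_p)$. Suppose that $W\le C\omega$, that $|\nabla\omega|\le\gamma\omega^{3/2}$, and that $\int\omega|u|^2\le C_0\Q(u,u)$ with $C_0\gamma^2<4$. Then $(Z_2)$ follows from the identity
\[
\re\langle Hu,\omega u\rangle=\Q(\omega^{1/2}u,\omega^{1/2}u)-\int|\nabla\omega^{1/2}|^2|u|^2 .
\]

(3) Theorem \ref{main} is not an estimate on one function at a time. For each $p\ne2$, the inequality $\|L^2u\|_p\le C(\|H_0u\|_p+\||B|u\|_p)$ fails for some smooth compactly supported field in the plane (Remark \ref{nouniv}). To estimate $L^2u$, we have to apply $(Z_p)$ to functions other than $u$.
\end{rem}

The proof uses no local gauge on cubes and no estimate for weak solutions. Its tools are the following.

1) The commutation of $L$ with $H$, as in \cite{Sh2,Be2}, but in a weak form where $B$ is never differentiated.

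2) An interpolation inequality for $W^{1/2}Lu$, valid for every weight that satisfies $(Z_p)$. This is the main new ingredient. It rests on splitting each level set of $W$ into a dense part and a sparse part.

3) Complex interpolation with imaginary powers, as in \cite{AB}, and a Littlewood--Paley decomposition with finite propagation speed, in the spirit of \cite{Sik}.

4) A self-improvement argument. The Riesz transform at the exponent $\max(p,p')$ controls the maximal inequality, which in turn controls the Riesz transform at a larger exponent.

Section 2 collects the preliminaries. Section 3 contains the weighted estimates that follow from $(Z_p)$. The two halves of the self-improvement argument are in Sections 4 and 5, and they are combined in Section 6. Theorem \ref{counter} is proved in Section 7.

\section{Preliminaries}

Throughout, $\ba\in C^1$ and $0\le V\in L^1_{loc}$. We start with known facts. Their constants depend only on $n$ and $r$.

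\begin{pro}\label{known}
\begin{enumerate}
\item \cite{K,LS} The space $C_0^\infty$ is dense in $\V$. One has $|\nabla|u||\le|Lu|$ for $u\in\V$, and $|e^{-tH}f|\le e^{-t(-\Delta+V)}|f|\le e^{t\Delta}|f|$.
\item \cite{DOS} If $|\lambda^kF^{(k)}(\lambda)|\le1$ for $\lambda>0$ and $0\le k\le n+1$, then $\|F(\sqrt H)\|_r\le C$ for $1<r<\infty$.
\item \cite{Sik} The kernel of $\cos(t\sqrt H)$ is supported in $\{|x-y|\le|t|\}$.
\item \cite{Sik} Let $A$ be a local operator, such as $L_k$ or a multiplication, with $\|Au\|_2\le\|H^{1/2}u\|_2$ on $\V$. Then $\|AH^{-1/2}\|_r\le C$ for $1<r\le2$.
\end{enumerate}
\end{pro}

The next lemma is a magnetic version of the separation estimates of Everitt and Giertz \cite{EG}, Davies \cite{Da} and Okazawa \cite{Ok}.

\begin{lemm}\label{oka}
Let $1<s<\infty$ and $V\in L^s_{loc}$. Let $\Lambda>0$ be locally Lipschitz, with $|\nabla\Lambda|\le\gamma\Lambda^{3/2}$ and $(s-1)\gamma^2\le2$. Then $\|\Lambda u\|_s\le2\|(H+\Lambda)u\|_s$ for $u\in C_0^\infty$.
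\end{lemm}

\begin{proof}
Put $\theta=\Lambda^{s-1}$ and $u_\tau=(|u|^2+\tau^2)^{1/2}$. Since $|\nabla u_\tau|\le|Lu|$,
\begin{align*}
\re\big(Lu\cdot\overline{L(\theta u_\tau^{s-2}u)}\big)
&=\theta u_\tau^{s-2}\big(|Lu|^2+(s-2)|\nabla u_\tau|^2\big)+u_\tau^{s-1}\nabla u_\tau\cdot\nabla\theta\\
&\ge-\frac{|\nabla\theta|^2}{4(s-1)\theta}\,u_\tau^s\ \ge\ -\frac12\Lambda^su_\tau^s .
\end{align*}
Integrate over the support of $u$ and let $\tau\to0$. This gives
\[
\frac12\|\Lambda u\|_s^s\le\int|(H+\Lambda)u|\,|\Lambda u|^{s-1},
\]
and H\"older's inequality concludes the proof.
\end{proof}

We also need a pointwise interpolation inequality in which $u$ is only observed on a subset.

\begin{lemm}\label{point}
Let $u\in C_0^\infty$ and $0<\delta\le1$. If $|E\cap D(x,\ell)|\ge\delta|D(x,\ell)|$, then
\[
|Lu(x)|\le C\delta^{-2}\big(\ell\,M(L^2u)(x)+\ell^{-1}M(\one_Eu)(x)\big),
\]
where $C$ depends only on $n$.
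\end{lemm}

\begin{proof}
Apply Taylor's formula on $[0,1]$ to the function
\[
t\mapsto\exp\Big(-i\int_0^th\cdot\ba(x+\tau h)\,d\tau\Big)\,u(x+th).
\]
With $P(h)=u(x)+ih\cdot Lu(x)$, it gives
\[
|P(h)|\le|u(x+h)|+|h|^2\int_0^1|L^2u(x+th)|\,dt .
\]
Let $E'=\{h\in D(0,\ell);\ x+h\in E\}$. The function $P$ is affine. Hence $|P|\ge c\delta\ell|Lu(x)|$ outside a slab that occupies at most a fraction $\delta/2$ of $D(0,\ell)$. Therefore $\int_{E'}|P|\ge c\delta^2\ell^{n+1}|Lu(x)|$. The integral over $E'$ of the right-hand side above is at most $C\ell^n\big(M(\one_Eu)(x)+\ell^2M(L^2u)(x)\big)$.
\end{proof}

\textbf{From here to the end of Section 5 we assume that $V\ge\epsilon_0>0$.} Then $H^{-1}$ and $H^{-1/2}$ are bounded on every $L^r$. No constant will depend on $\epsilon_0$.

\begin{lemm}\label{core}
If $1<s<\infty$ and $V\in L^s_{loc}$, then $H(C_0^\infty)$ is dense in $L^s$. Hence $(Z_s)$ and $(M_s)$, when they hold, extend to $u=H^{-1}f$ for all $f\in L^s$.
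\end{lemm}

\begin{proof}
If $g\in L^{s'}$ is orthogonal to $H(C_0^\infty)$, then $H_0g=-Vg\in L^1_{loc}$. Kato's inequality \cite{K} gives $(-\Delta+\epsilon_0)|g|\le0$, so $g=0$. For $u\in C_0^\infty$ one has $H^{-1}Hu=u$, as one sees by pairing with bounded compactly supported functions. The second assertion follows by density.
\end{proof}

\begin{center}\textbf{Littlewood--Paley decomposition}\end{center}

Fix an even $\chi\in C_0^\infty(-\frac14,\frac14)$ with $\chi\ge0$ and $\int\chi=1$, and put
\[
\Phi(\lambda)=\int\chi(t)\cos(t\lambda)\,dt,\qquad\psi(\lambda)=\lambda^2\Phi(\lambda).
\]
As $\psi>0$ on $[\frac12,2]$, there is $\varphi\in C_0^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}(\psi\varphi)(2^{-j}\lambda)=1$ for $\lambda>0$. For $f\in L^2$ we write
\[
\psi_j=\psi(2^{-j}\sqrt H),\qquad\tilde f_j=\varphi(2^{-j}\sqrt H)f,\qquad f_j=\psi_j\tilde f_j,
\]
so that $f=\sum_jf_j$.

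Proposition \ref{known} has the following standard consequences. The kernels of $\Phi(2^{-j}\sqrt H)$, $\psi_j$ and $4^{-j}H\psi_j$ are bounded in modulus by
\begin{equation}\label{kernel}
C2^{jn}\,\one_{\{|x-y|\le2^{-j}\}} .
\end{equation}
For $1<s\le t<\infty$,
\begin{equation}\label{bern}
\|\psi_jf\|_t+2^j\|H^{-1/2}\psi_jf\|_t\le C2^{jn(1/s-1/t)}\|f\|_s .
\end{equation}
Indeed, the support condition comes from item (3). The size estimates are obtained by factoring out powers of $(1+4^{-j}H)^{-1}$ and using items (1) and (2). Next, item (2) and Khintchine's inequality give, for $1<r<\infty$,
\begin{align}
\|\tilde f_j\|_{L^r(\ell^2)}+\|2^{-j}H^{1/2}f_j\|_{L^r(\ell^2)}&\le C\|f\|_r,\label{lp0}\\
\|2^jf_j\|_{L^r(\ell^2)}+\|2^j\tilde f_j\|_{L^r(\ell^2)}+\|2^{-j}Hf_j\|_{L^r(\ell^2)}&\le C\|H^{1/2}f\|_r.\label{lp1}
\end{align}

We use two classical facts freely. A bounded linear operator on $L^r$ is bounded on $L^r(\ell^2)$ (Marcinkiewicz--Zygmund). The operator $M_s$ is bounded on $L^r(\ell^2)$ when $1\le s<\min(r,2)$ (Fefferman--Stein).

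\section{Weighted estimates}

\textbf{In Sections 3, 4 and 5 we assume that $1<p<\infty$, that $V\in L^p_{loc}$ and that $(Z_p)$ holds.} Constants may depend on $n$, on the exponents and on $Z$. We set
\[
R_r=1+\|LH^{-1/2}\|_r\in[1,\infty].
\]
By Proposition \ref{known}, $R_r\le C$ for $1<r\le2$. We denote by $K_1$ and $K_2$ the smallest numbers in $[1,\infty]$ such that, for $u\in C_0^\infty$,
\[
\|H^{1/2}Lu\|_p\le K_1\|Hu\|_p,\qquad\|L^2u\|_p\le K_2\|Hu\|_p .
\]
Here $H^{1/2}$ acts on each component $L_ku\in C^1_0\subset\V$.

\begin{lemm}\label{interp}
\begin{enumerate}
\item The operator $W^{1/2}H^{-1/2}$ is bounded on $L^r$ for $1<r<2p$.
\item Let $1<s<\infty$ and $V\in L^s_{loc}$. If $(M_s)$ holds with a constant $K\ge1$, then $R_r\le CK^{1/2}$ for $2\le r<2s$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $A=\min(W,N)$, and consider the analytic family $A^zH^{-z}$, $0\le\re z\le1$. By Lemma \ref{core} and Proposition \ref{known}(2), it is bounded on $L^p$ when $\re z=1$, and on $L^t$ for every $1<t<\infty$ when $\re z=0$. The bounds grow polynomially in $\operatorname{Im}z$ and do not depend on $N$. Stein's interpolation theorem bounds $A^{1/2}H^{-1/2}$ on $L^r$, where $\frac2r=\frac1p+\frac1t$. This covers $2\le r<2p$, and we let $N\to\infty$. The range $r<2$ follows from Proposition \ref{known}(4).

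(2) We have $L_k=e^{i\phi}\frac1i\partial_ke^{-i\phi}$, where $\phi$ is a primitive of $a_k$ in the variable $x_k$. So functions of $L_k$ are conjugate to one-dimensional Fourier multipliers. Let $A=L_k^2(1+L_k^2/N)^{-1}$. Then $\|AH^{-1}\|_s\le K$, and Mikhlin's theorem gives $\|A^{iy}\|_t\le C_t(1+|y|)$. As in (1), we get $\|A^{1/2}H^{-1/2}\|_r\le CK^{1/2}$. Composing with the Hilbert transform $\operatorname{sgn}L_k$ gives the same bound for $(1+L_k^2/N)^{-1/2}L_kH^{-1/2}$. Let $N\to\infty$.
\end{proof}

The hypothesis $(Z_p)$ keeps low frequencies away from the set where $W$ is large. Indeed, by \eqref{kernel}, the operator $\one_{\{W\ge A4^j\}}\psi_j$ has norm at most $C/A$ on $L^p$, and at most $C$ on $L^1$ and on $L^\infty$. Interpolation gives
\begin{equation}\label{low}
\|\one_{\{W\ge A4^j\}}\psi_j\|_2\le CA^{-\sigma/2},\qquad A>0,\quad\sigma=\min(p,p')>1 .
\end{equation}

The next proposition is the key estimate.

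\begin{pro}\label{key}
For each $\varepsilon>0$ there are $C_\varepsilon,\eta_\varepsilon>0$ such that, for $0<\eta\le\eta_\varepsilon$ and $u\in C_0^\infty$,
\[
\|W^{1/2}Lu\|_p\le\varepsilon\|H^{1/2}Lu\|_p+C_\varepsilon\big(\eta\|L^2u\|_p+\eta^{-1}\|Wu\|_p\big).
\]
\end{pro}

\begin{proof}
Let $0<\delta<1$ and $0<\eta\le\delta^{1/2}$. For $\nu\in\mathbb Z$ put $E_\nu=\{4^\nu\le W<4^{\nu+1}\}$ and $\ell_\nu=\eta2^{-\nu}$. The sparse part of $E_\nu$ is
\[
F_\nu=\{x\in E_\nu;\ |E_\nu\cap D(x,\ell_\nu)|<\delta|D(x,\ell_\nu)|\}.
\]
Let $F=\bigcup_\nu F_\nu$.

\textbf{a) The dense part.} For $x\in E_\nu\setminus F_\nu$, Lemma \ref{point} with $E=E_\nu$ and $\ell=\ell_\nu$ gives
\[
W(x)^{1/2}|Lu(x)|\le C\delta^{-2}\big(\eta M(L^2u)(x)+\eta^{-1}M(Wu)(x)\big).
\]
By the maximal theorem,
\[
\|\one_{F^c}W^{1/2}Lu\|_p\le C\delta^{-2}\big(\eta\|L^2u\|_p+\eta^{-1}\|Wu\|_p\big).
\]

\textbf{b) The sparse part in $L^2$.} Tile $\R^n$ by cubes $Q$ of diameter $\ell_\nu$. If $Q$ meets $F_\nu$, then $|F_\nu\cap Q|\le C\delta|Q|$. For $w\in\V$, apply the Poincar\'e inequality to $|w|$ on each such cube. By the diamagnetic inequality,
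\[
\|\one_{F_\nu}w\|_2\le C\big(\delta^{1/2}\|w\|_2+\ell_\nu\|Lw\|_2\big)\le C\delta^{1/2}\big(\|w\|_2+2^{-\nu}\|H^{1/2}w\|_2\big).
\]
We apply this to the Littlewood--Paley pieces $w_j$. Together with \eqref{low}, it shows that
\[
\|\one_{F_\nu}w_j\|_2\le C\theta_{\nu-j}\|\tilde w_j\|_2,\qquad\theta_m=\min\big(1,\ 2^{-\sigma m},\ \delta^{1/2}(1+2^{-m})\big).
\]
By Young's inequality on $\mathbb Z$ and \eqref{lp1},
\[
\|\one_FW^{1/2}w\|_2^2\le C\sum_\nu\Big(\sum_j2^{\nu-j}\theta_{\nu-j}\,2^j\|\tilde w_j\|_2\Big)^2\le C\Big(\sum_m2^m\theta_m\Big)^2\|H^{1/2}w\|_2^2 .
\]
Since $\sigma>1$, the series $\sum_m2^m\min(1,2^{-\sigma m})$ converges. By dominated convergence, $\sum_m2^m\theta_m\to0$ as $\delta\to0$. Thus $\|\one_FW^{1/2}H^{-1/2}\|_2\to0$, uniformly in $\eta\le\delta^{1/2}$.

\textbf{c) The sparse part in $L^p$.} By Lemma \ref{interp}, the operators $\one_FW^{1/2}H^{-1/2}$ are uniformly bounded on $L^r$ for each $1<r<2p$. By b) and the Riesz--Thorin theorem, their norm on $L^p$ is at most $\varepsilon$ when $\delta$ is small enough. We fix such a $\delta$, apply this bound to the components of $H^{1/2}Lu$, and take $\eta_\varepsilon=\delta^{1/2}$.
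\end{proof}

We turn to the interaction of two distant frequencies.

\begin{lemm}\label{local}
Let $1<s\le\min(2,p')$ and $\kappa=1-n(\frac1s-\frac1{p'})$. For $g,h\in L^2$, $j\in\mathbb Z$ and $m\ge0$,
\begin{align}
\int W|\psi_jg|\,|\psi_{j+m}h|&\le C2^{-\kappa m}\int M(2^jg)\,M_s(2^{j+m}h),\label{locW}\\
|\langle L_k\psi_jg,\psi_{j+m}h\rangle|&\le CK_12^{-\kappa m}\int M(2^jg)\,M_sh .\label{locL}
\end{align}
\end{lemm}

\begin{proof}
Tile $\R^n$ by cubes $Q$ of side $2^{-j}$, and put $u_Q=\psi_j(\one_Qg)$ and $h_Q=\psi_{j+m}(\one_{5Q}h)$. By \eqref{kernel}, $u_Q$ is supported in $3Q$, and $\psi_{j+m}h=h_Q$ on $3Q$. By \eqref{kernel} and \eqref{bern},
\begin{align*}
\|Hu_Q\|_p&\le C4^j|Q|^{1/p}\inf_QMg,\\
\|h_Q\|_{p'}+2^{j+m}\|H^{-1/2}h_Q\|_{p'}&\le C2^{(1-\kappa)m}|Q|^{1/p'}\inf_QM_sh .
\end{align*}
Moreover,
\begin{align*}
\int W|u_Q||h_Q|&\le Z\|Hu_Q\|_p\|h_Q\|_{p'},\\
|\langle L_ku_Q,h_Q\rangle|&\le K_1\|Hu_Q\|_p\|H^{-1/2}h_Q\|_{p'} .
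\end{align*}
These two inequalities hold for test functions in place of $u_Q$, and they extend by Lemma \ref{core}. For the second one, note that if $K_1<\infty$, then convergence of $Hu$ in $L^p$ implies convergence of $L_ku=H^{-1/2}H^{1/2}L_ku$ in $L^p$. It remains to sum over $Q$.
\end{proof}

\begin{pro}\label{bilinear}
Let $p>p_n$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\int W|w||v|\le\big(\varepsilon\|H^{1/2}w\|_p+C_\varepsilon\|W^{1/2}w\|_p\big)\|H^{1/2}v\|_{p'}
\]
for all $w,v\in\V$ with $H^{1/2}w\in L^p$ and $H^{1/2}v\in L^{p'}$.
\end{pro}

\begin{proof}
If $p>3/2$, then $p'<2p$, and H\"older's inequality and Lemma \ref{interp} suffice. So let $n=2$ and $4/3<p\le3/2$. Normalize $\|H^{1/2}v\|_{p'}=1$. For $A\ge1$ put $G_j=\{W\ge A4^j\}$. Then
\[
\int W|w||v|\le\sum_j\int_{G_j^c}W|w||v_j|+\sum_{m\in\mathbb Z}I_m,\qquad I_m=\sum_j\int_{G_j}W|w_{j+m}||v_j| .
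\]
Summing a geometric series, we have $\sum_j\one_{G_j^c}W^{1/2}|v_j|\le2A^{1/2}\sup_j2^j|v_j|$. By \eqref{lp1}, the first term is at most $CA^{1/2}\|W^{1/2}w\|_p$.

We estimate $I_m$ in two ways. The map $(g_j)\mapsto(\one_{G_j}\psi_jg_j)$ is bounded on $L^t(\ell^2)$ for all $1<t<\infty$, because $|\psi_jg|\le CMg$. By \eqref{low}, its norm on $L^2(\ell^2)$ is at most $CA^{-\sigma/2}$. So its norm on $L^{p'}(\ell^2)$ is at most $CA^{-\beta}$ for some $\beta>0$. Using $(Z_p)$ in $L^p(\ell^2)$ and \eqref{lp1}, we get for all $m$
\[
I_m\le2^m\|2^{-j}Ww_j\|_{L^p(\ell^2)}\|\one_{G_j}2^jv_j\|_{L^{p'}(\ell^2)}\le C2^mA^{-\beta}\|H^{1/2}w\|_p .
\]
Next, $p>4/3$ means that $2(\frac1p-\frac1{p'})<1$. So there is $s\in(1,p)$ for which $\kappa>0$ in Lemma \ref{local}. For $m\ge0$, \eqref{locW} and \eqref{lp1} give
\[
I_m\le C2^{-\kappa m}\|M(2^j\tilde v_j)\|_{L^{p'}(\ell^2)}\|M_s(2^j\tilde w_j)\|_{L^p(\ell^2)}\le C2^{-\kappa m}\|H^{1/2}w\|_p .
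\]
The two bounds show that $\sum_mI_m\le\varepsilon\|H^{1/2}w\|_p$ when $A$ is large.
\end{proof}

\section{Riesz transform estimates}

Second order estimates on $L^p$ give first order estimates at larger exponents. What matters below is the dependence on $K_1$ and $K_2$.

\begin{pro}\label{up}
We have $R_r\le CK_2^{1/2}$ for $2\le r<2p$, and $R_r\le CK_1$ for $2\le r<p^*$.
\end{pro}

\begin{proof}
The first assertion is Lemma \ref{interp}(2). For the second, by interpolation with $L^2$ we may assume that $\max(2,p)<r<p^*$. Then $\frac1{r'}-\frac1{p'}=\frac1p-\frac1r<\frac1n$. So we can fix $s\in(1,r')$ for which $\kappa>0$ in Lemma \ref{local}.

Let $f\in L^2\cap L^r$, $h\in L^2\cap L^{r'}$ and $v=H^{-1/2}f$. Then
\[
|\langle L_kv,h\rangle|\le\sum_{m\in\mathbb Z}J_m,\qquad J_m=\sum_j|\langle L_kv_j,h_{j+m}\rangle| .
\]
For $m<0$ we move $L_k$ to the second factor. Since $R_{r'}\le C$, \eqref{lp0} and \eqref{lp1} give
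\[
J_m\le2^m\|2^jv_j\|_{L^r(\ell^2)}\|2^{-j}L_kh_j\|_{L^{r'}(\ell^2)}\le C2^m\|f\|_r\|h\|_{r'} .
\]
For $m\ge0$, \eqref{locL} gives
\begin{align*}
J_m&\le CK_12^{-\kappa m}\|M(2^j\tilde v_j)\|_{L^r(\ell^2)}\|M_s\tilde h_j\|_{L^{r'}(\ell^2)}\\
&\le CK_12^{-\kappa m}\|f\|_r\|h\|_{r'} .
\end{align*}
Summing over $m$ completes the proof.
\end{proof}

\section{Maximal inequalities}

We now prove an estimate in the opposite direction.

\begin{pro}\label{down}
Let $p>p_n$ and $q=\max(p,p')$. Suppose that $R_q<\infty$. Then
\[
K_1\le CR_q,\qquad K_2\le CR_q^2,\qquad\|W^{1/2}Lu\|_p\le CR_q\|Hu\|_p\quad(u\in C_0^\infty).
\]
\end{pro}

\begin{proof}
Note that $R_p+R_{p'}\le CR_q$. Fix $u\in C_0^\infty$ and put $X=\|H^{1/2}Lu\|_p$.

\textbf{a) $X$ is finite.} Let $w=L_ku\in C_0^1$. If $p\ge2$, duality and Proposition \ref{known}(4) give $\|H^{1/2}w\|_p\le C(\|Lw\|_p+\|V^{1/2}w\|_p)<\infty$. If $p<2$, we use the formula
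\[
H^{1/2}w=c\int_0^\infty(w-e^{-tH}w)\,t^{-3/2}dt .
\]
With Proposition \ref{known}(1), it shows that $H^{1/2}w=O(|x|^{-n-1})$ at infinity. As $H^{1/2}w\in L^2$, it belongs to $L^p$.

\textbf{b) The commutator identity.} For $v\in C_0^\infty$, two applications of \eqref{comm} give
\begin{align*}
\langle L_jL_ku,L_jv\rangle&=\langle L_ju,L_kL_jv\rangle-i\langle b_{jk}u,L_jv\rangle\\
&=\langle L_j^2u,L_kv\rangle-i\langle b_{jk}L_ju,v\rangle-i\langle b_{jk}u,L_jv\rangle .
\end{align*}
Summing over $j$, we obtain
\begin{multline}\label{ident}
\Q(L_ku,v)=\langle H_0u,L_kv\rangle-i\sum_j\langle b_{jk}u,L_jv\rangle\\
-i\sum_j\langle b_{jk}L_ju,v\rangle+\langle VL_ku,v\rangle .
\end{multline}
By density, \eqref{ident} holds for all $v\in\V$.

\textbf{c) Absorption.} Take $v=H^{-1/2}g$, with $g\in L^2\cap L^{p'}$ and $\|g\|_{p'}=1$. The left-hand side of \eqref{ident} is $\langle H^{1/2}L_ku,g\rangle$. By $(Z_p)$, the first two terms on the right are bounded by $CR_{p'}\|Hu\|_p$. The last two are bounded by $C\int W|Lu||v|$. Proposition \ref{bilinear}, with $\varepsilon$ small, therefore gives
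\[
X\le CR_{p'}\|Hu\|_p+\tfrac14X+C\|W^{1/2}Lu\|_p .
\]
We also have $\|L^2u\|_p\le CR_pX$. Hence Proposition \ref{key}, with $\varepsilon$ small, gives
\[
X\le\tfrac12X+C\eta R_pX+C(R_{p'}+\eta^{-1})\|Hu\|_p,\qquad0<\eta\le\eta_0,
\]
where $C$ and $\eta_0$ depend only on $n,p,Z$. Choose $\eta=c/R_p$ with $c$ small. Since $X<\infty$, we get $X\le CR_q\|Hu\|_p$, which is the bound on $K_1$. The bound on $K_2$ follows from $\|L^2u\|_p\le CR_pX$. The last assertion follows from Proposition \ref{key} with the same $\eta$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{riesz}}

We saw in the introduction that $(M_p)$ implies $(Z_p)$. Assume now $(Z_p)$, and put $q=\max(p,p')$.

For $\epsilon_0>0$ we have $\epsilon_0\|u\|_p\le\|(H+\epsilon_0)u\|_p$. So $H+\epsilon_0$ satisfies $(Z_p)$ with the constant $2Z+1$. It suffices to prove the estimates for $H+\epsilon_0$, uniformly in $\epsilon_0$. For the Riesz transforms, this reduction uses that $H$ is injective, so that $H^{1/2}(H+\epsilon_0)^{-1/2}$ tends strongly to the identity on $L^2$. We thus assume that $V\ge\epsilon_0$.

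\textbf{a) An approximation for which $R_q$ is finite.} Let $\omega$ be a continuous function with $\omega\ge1+|\ba|^2+|\nabla\ba|$. If $p\le3/2$, we also require $\omega\ge V$. Put $\gamma=(2/p)^{1/2}$, and define $\Lambda_N$ by
\[
\Lambda_N(x)^{-1/2}=\min_{|y|\ge N}\Big(\frac\gamma2|x-y|+\omega(y)^{-1/2}\Big).
\]
Then $|\nabla\Lambda_N|\le\gamma\Lambda_N^{3/2}$ and $\omega\le C_N\Lambda_N$. Moreover $\Lambda_N$ decreases to $0$, locally uniformly, as $N\to\infty$.

Let $H_N=H(\ba,V+\Lambda_N)$. By Lemma \ref{oka}, $\|\Lambda_Nu\|_p\le2\|H_Nu\|_p$. Hence $H_N$ satisfies $(Z_p)$, for the weight $W+\Lambda_N$, with the constant $3Z+2$.

Let $1<s<\infty$ and $u\in C_0^\infty$. Expanding $L_jL_k$, we find
\[
|L^2u+\nabla^2u|\le C_N\big(\Lambda_N^{1/2}|Lu|+\Lambda_N|u|\big).
\]
The Calder\'on--Zygmund inequality for $\Delta$ then gives
\[
\|L^2u\|_s\le C\|H_0u\|_s+C_N\big(\|\Lambda_N^{1/2}Lu\|_s+\|\Lambda_Nu\|_s\big).
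\]
For $\eta\le1$ we have $\Lambda_N\ge\Lambda_N(x)/4$ on $D(x,\eta\Lambda_N(x)^{-1/2})$. So Lemma \ref{point}, with $E=\R^n$, gives
\[
\|\Lambda_N^{1/2}Lu\|_s\le C\big(\eta\|L^2u\|_s+\eta^{-1}\|\Lambda_Nu\|_s\big).
\]
Taking $\eta$ small, we obtain
\begin{equation}\label{apriori}
\|L^2u\|_s\le C_{N,s}\big(\|H_0u\|_s+\|\Lambda_Nu\|_s\big).
\end{equation}

Suppose first that $p>3/2$. By \eqref{apriori} and $(Z_p)$, the operator $H_N$ satisfies $(M_p)$ with a constant depending on $N$. Since $q<2p$, Lemma \ref{interp}(2) shows that $R_q<\infty$ for $H_N$.

Suppose now that $p\le3/2$. Then $V\le C_N\Lambda_N$, and Lemma \ref{oka} applies with $s=2$. By \eqref{apriori}, $H_N$ satisfies $(M_2)$. Since $q=p'<4$, we again have $R_q<\infty$.

\textbf{b) Self-improvement.} In this step all quantities refer to $H_N$, and the constants do not depend on $N$. As $p>p_n$, there are exponents $r$ with $q<r<\max(2p,p^*)$. For any of them, Propositions \ref{up} and \ref{down} give
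\[
R_r\le C(K_1+K_2^{1/2})\le CR_q .
\]
On the other hand, $R_2\le2$ and $2\le q<r$. By the Riesz--Thorin theorem, $R_q\le CR_r^\theta$ with $\theta<1$. Thus $R_q\le CR_q^\theta$. Since $R_q$ is finite, $R_q\le C$. It follows that $R_r\le C$ for each $1<r<\max(2p,p^*)$, and that
\[
\|L^2u\|_p+\|W^{1/2}Lu\|_p\le C\|H_Nu\|_p,\qquad u\in C_0^\infty .
\]

\textbf{c) Passage to the limit.} Letting $N\to\infty$ in the last inequality proves $(M_p)$ and the estimate for $W^{1/2}Lu$.

The forms of $H_N$ decrease to $\Q$ on the core $C_0^\infty$. So $H_N\to H$ in the strong resolvent sense, and $H_N^{-1/2}f\to H^{-1/2}f$ in $L^2$. For $f\in L^2\cap L^r$, the functions $LH_N^{-1/2}f$ therefore converge to $LH^{-1/2}f$ as distributions, and their $L^r$ norms are at most $C\|f\|_r$. Together with Lemma \ref{interp}(1), this proves Theorem \ref{riesz}.

\textbf{d) Exponents below $p$.} We use the method of \cite{Sik}. The operator $T=L^2H^{-1}$ is bounded on $L^p$. Let $f$ be bounded with compact support, and let $f=g+\sum_\nu f^\nu$ be its Calder\'on--Zygmund decomposition at height $\alpha$, with dyadic cubes $Q_\nu$ of side $\ell_\nu$. Put $\Phi_\nu=\Phi(\ell_\nu\sqrt H)$.

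By \eqref{kernel}, $|\Phi_\nu f^\nu|\le C\alpha\one_{3Q_\nu}$. Since $\|\sum_\nu\one_{3Q_\nu}\|_p^p\le C\sum_\nu|Q_\nu|$, the function $g'=g+\sum_\nu\Phi_\nu f^\nu$ satisfies $\|g'\|_p^p\le C\alpha^{p-1}\|f\|_1$. Hence
\[
|\{|Tg'|>\alpha\}|\le C\|f\|_1/\alpha .
\]
Next, we have
\[
\frac{1-\cos t\lambda}{\lambda^2}=\int_0^{|t|}(|t|-\tau)\cos(\tau\lambda)\,d\tau .
\]
By Proposition \ref{known}(3), $H^{-1}(1-\Phi_\nu)f^\nu$ is supported in $3Q_\nu$. So $T(f-g')$ vanishes outside $\bigcup_\nu3Q_\nu$, a set of measure at most $C\|f\|_1/\alpha$. Thus $T$ is of weak type $(1,1)$, and it is bounded on $L^s$ for $1<s\le p$. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{scalar}]
By \eqref{scal} and Lemma \ref{core} with $\ba=0$, the operators $W(-\Delta+V+\epsilon_0)^{-1}$ are bounded on $L^p$, uniformly in $\epsilon_0>0$. For $u\in C_0^\infty$, Proposition \ref{known}(1) gives
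\[
|u|\le(-\Delta+V+\epsilon_0)^{-1}|(H+\epsilon_0)u| .
\]
Letting $\epsilon_0\to0$, we obtain $(Z_p)$.
\end{proof}

\section{Proof of Theorem \ref{counter}}

We first take $n=2$. Let $1<p<4/3$, so that $\sigma_0=2/p'<1/2$. Choose an even integer $N$ so large that $\alpha=\frac12+\sigma_0/N$ satisfies $1-\alpha>\sigma_0$. Fix $\mu$ with $\sigma_0<\mu<1-\alpha$. The field will consist of clusters of $N$ thin solenoids of flux $2\pi\alpha$. Each solenoid is harmless for $(Z_p)$, but a whole cluster has a flux that is resonant for $(M_p)$.

\textbf{a) The field.} For $k\ge1$ let $c_k=(10k,0)$, and choose $N$ disjoint discs inside $D(c_k,e^{-k})$. Enumerate all these discs as $D_\nu=D(x_\nu,\rho_\nu)$, $\nu\ge1$. Fix $b\in C_0^\infty(D(0,1))$ with $\int b=2\pi$. Let $\ba$ be a smooth potential with
\[
\partial_1a_2-\partial_2a_1=\sum_\nu\alpha\,\varepsilon_\nu^{-2}\,b\Big(\frac{x-x_\nu}{\varepsilon_\nu}\Big).
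\]
Here $\varepsilon_\nu=2^{-l_\nu}\rho_\nu$, and the integer $l_\nu\ge1$ is so large that $\rho_\nu^{-\mu}\varepsilon_\nu^{\mu-\sigma_0}\le2^{-\nu}$. Let $H=H(\ba,1)$.

\textbf{b) $(Z_p)$ holds.} Fix $\nu$. Write $\varepsilon=\varepsilon_\nu$, $\rho=\rho_\nu$, $D'=D(x_\nu,\varepsilon)$ and $r=|x-x_\nu|$. The constants below do not depend on $\nu$.

For $\varepsilon<r<\rho$, the circulation of $\ba$ on the circle of radius $r$ is $2\pi\alpha$. Expanding in Fourier series on each circle, as in Laptev and Weidl \cite{LW}, we get
\begin{equation}\label{hardy}
(1-\alpha)^2\int_{\varepsilon<r<\rho}\frac{|\phi|^2}{r^2}\le\|L\phi\|_2^2,\qquad\phi\in\V .
\end{equation}
With the Poincar\'e inequality for $|\phi|$ on $D(x_\nu,2\varepsilon)$, this also gives
\begin{equation}\label{coreb}
\|\phi\|_{L^2(D')}\le C\varepsilon\|L\phi\|_2 .
\end{equation}

Let $g$ be supported in $D'$, with $\|g\|_{p'}=1$, and let $v=H^{-1}g$. Put
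\[
\theta=\max(\varepsilon,\min(r,\rho))^\mu,\qquad\phi=\theta v,\qquad\Gamma^2=\|L\phi\|_2^2+\|\phi\|_2^2 .
\]
Testing the equation $Hv=g$ against $\theta^2v$ gives
\[
\Gamma^2-\mu^2\int_{\varepsilon<r<\rho}\frac{|\phi|^2}{r^2}=\varepsilon^\mu\re\langle g,\phi\rangle .
\]
Since $\mu<1-\alpha$, \eqref{hardy} and \eqref{coreb} yield
\[
\Gamma\le C\varepsilon^{1+\mu}\|g\|_2\le C\varepsilon^{2+\mu-\sigma_0}.
\]

We now apply the Sobolev inequality to $|\phi|$. On each annulus $\{t<r<2t\}$ with $\varepsilon\le t\le\rho/2$, the $L^{p'}$ norm of $\phi$ is at most $Ct^{\sigma_0}\Gamma$, by \eqref{hardy}. On $D'$ it is at most $C\varepsilon^{\sigma_0}\Gamma$, by \eqref{coreb}. On $\R^2$ it is at most $C\Gamma$. We divide by $\theta$ and sum over the dyadic annuli, using $\mu>\sigma_0$. This gives
\[
\|v\|_{L^{p'}(D_\nu)}\le C\varepsilon^{\sigma_0-\mu}\Gamma\le C\varepsilon^2,\qquad\|v\|_{L^{p'}(D_\nu^c)}\le C\rho^{-\mu}\Gamma\le C2^{-\nu}\varepsilon^2 .
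\]
For $u\in C_0^\infty$ we have $\langle u,g\rangle=\langle Hu,v\rangle$. Hence
\[
\varepsilon_\nu^{-2}\|u\|_{L^p(D(x_\nu,\varepsilon_\nu))}\le C\|Hu\|_{L^p(D_\nu)}+C2^{-\nu}\|Hu\|_p .
\]
The discs $D_\nu$ are disjoint, so summing $p$-th powers gives $\||B|u\|_p\le C\|Hu\|_p$. As $\|u\|_p\le\|Hu\|_p$, the inequality $(Z_p)$ holds.

\textbf{c) $(M_p)$ fails.} Let $(r,\vartheta)$ be polar coordinates around $c_k$. On the annulus $e^{-k}<r<1$ the field vanishes, and the circulation of $\ba$ is $2\pi(N/2+\sigma_0)$. Since $N/2$ is an integer, multiplication by a smooth unimodular function changes $\ba$ into $\sigma_0\,d\vartheta$ on this annulus. In that gauge, a radial function $u$ satisfies
\[
H_0u=-u''-\frac{u'}r+\frac{\sigma_0^2}{r^2}u,\qquad|L^2u|\ge|u''| .
\]
Fix a nonzero $\zeta\in C_0^\infty(0,1)$, and let $u_k=r^{\sigma_0}\zeta(k^{-1}\log\frac1r)$. On the annulus,
\[
u_k''=r^{\sigma_0-2}\big(\sigma_0(\sigma_0-1)\zeta+O(1/k)\big),\qquad H_0u_k=r^{\sigma_0-2}\,O(1/k).
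\]
As $(\sigma_0-2)p=-2$, we obtain for large $k$
\begin{equation}\label{fail}
\|L^2u_k\|_p\ge ck^{1/p},\qquad\|H_0u_k\|_p\le Ck^{1/p-1}.
\end{equation}
Since $\|u_k\|_p\le C$, the inequality $(M_p)$ fails.

\textbf{d) Higher dimensions.} Write $x=(x',x'')\in\R^2\times\R^{n-2}$ and use the same potential in the variable $x'$. Then $H=(H_0'+\frac12)+(-\Delta_{x''}+\frac12)$, where $H_0'$ is the planar magnetic Laplacian. The two summands are invertible on $L^p$ and have commuting resolvents. Their imaginary powers grow polynomially, by Proposition \ref{known}(2). The theorem of Dore and Venni \cite{DV} gives $\|(H_0'+1)u\|_p\le C\|Hu\|_p$. Applying b) on each plane $x''=\text{const}$, we get $(Z_p)$. The products of $u_k(x')$ with a fixed test function of $x''$ show that $(M_p)$ fails.\qed

\begin{rem}\label{nouniv}
The computation leading to \eqref{fail} only requires $\sigma_0=2/p'\ne1$. For any $p\ne2$, take a smooth field supported in the unit disc with flux $2\pi\sigma_0$, and the functions $r^{\sigma_0}\zeta(k^{-1}\log r)$. They satisfy \eqref{fail} and vanish on the support of $B$. So $\|L^2u\|_p$ is not controlled by $\|H_0u\|_p+\||B|u\|_p$.
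\end{rem}

\end{document}
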